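\documentclass[12pt, a4paper]{amsart}

\usepackage{amsmath, amsfonts, amssymb, amsthm}
\usepackage[margin=1.25in, top=1.5in, bottom=1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\TT}{\mathcal{T}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\title[KMS states and local homeomorphisms]{KMS states on the Toeplitz algebra of a\\ local homeomorphism: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A surjective local homeomorphism of a compact Hausdorff space has a Toeplitz algebra, on which the real line acts through the gauge action. Afsar, an Huef and Raeburn parametrised the KMS states of this system, above a critical inverse temperature, by a simplex of measures. We give a short, self-contained proof of their theorem. An estimate on a single contraction shows that every KMS state determines a measure in the simplex. Gibbs states account for the point masses, and compactness and convexity account for all the other measures.
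\end{abstract}

\maketitle

\section{Introduction}

The KMS condition singles out the equilibrium states of an action of $\R$ on a $C^*$-algebra. The basic examples are the Gibbs states $b\mapsto\Tr(Db)/\Tr(D)$, for which the condition is just the cyclicity of the trace. Toeplitz algebras tend to have many KMS states at large inverse temperatures, and one wants to list them in terms of the data from which the algebra was built. For finite graphs this was done by an Huef, Laca, Raeburn and Sims \cite{aHLRS}.

Here the data are a compact Hausdorff space $Z$ and a surjective local homeomorphism $h:Z\to Z$. Let $\beta_c$ be the exponential growth rate of $\max_z|h^{-n}(z)|$. Afsar, an Huef and Raeburn proved that for each $\beta>\beta_c$ the KMS$_\beta$ states of the associated Toeplitz algebra correspond, by explicit formulas, to the suitably normalised measures on $Z$ \cite[Theorem~5.1]{AaHR}. We reprove their theorem in full as Theorem~\ref{main}.

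Several other routes to it are known. It can be deduced from the earlier classification by Laca and Neshveyev of the KMS states on the Toeplitz algebra of a general bimodule \cite[Theorem~2.1]{LN}, which rests on a theory of induced traces. Hawkins proved it for compact topological graphs \cite[Theorems~5.1.10 and~5.1.11]{H}; we know his results through the account in \cite[\S3]{FNS}. Kakariadis treated bimodules of finite rank, using induced representations and frames for the tensor powers of the bimodule \cite[Theorem~6.1]{Kak}. Like \cite{AaHR}, these treatments build a state from an arbitrary measure or trace, and this construction is a large part of the work.

We avoid that construction by studying the map in the opposite direction, from states to measures. It is affine, continuous and injective, and its domain is compact and convex. So it is surjective once its range contains the normalised point masses, and these come from ordinary Gibbs states. The formula for the state attached to a general measure needs no separate verification, because every KMS state obeys it. It remains to see that the map produces \emph{positive} measures, which is the subinvariance relation of \cite{AaHR}. This relation is local on $Z$, and locally it follows from the inequality $ss^*\leq 1$ for one contraction $s$.

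Our contribution is this arrangement of the proof, together with the local argument for subinvariance. The Gibbs states themselves are known. They are Hawkins's extremal states (see \cite[\S3]{FNS}), and are special cases of the Fock-space states of \cite{LN}, whose authors credit the idea to Evans \cite{Ev}. Related states carried by orbits appear in \cite{IKW} and \cite{BT}.

We fix notation in \S\ref{sec:notation}. In \S\ref{sec:subinv} we draw two consequences from the KMS condition, and in \S\ref{sec:Toeplitz} we prove the theorem and compare the proof with its predecessors.

\section{Notation and conventions}\label{sec:notation}

Throughout, $Z$ is a nonempty compact Hausdorff space, not necessarily metrisable, and $h:Z\to Z$ is a surjective local homeomorphism.

\subsection{The bimodule and its Toeplitz algebra}
The transfer operator of $h$ is the positive operator $L$ on $C(Z)$ given by
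\[
(La)(z)=\sum_{h(w)=z}a(w).
\]
The correspondence $X=X(E)$ of the topological graph $E=(Z,Z,\id,h)$ is the space $C(Z)$, made into a Hilbert bimodule over $C(Z)$ by
\[
a\cdot x\cdot b=ax(b\circ h)\quad\text{and}\quad\langle x,y\rangle=L(\overline xy).
\]
A \emph{representation} $(\theta,\rho)$ of $X$ in a $C^*$-algebra is a linear map $\theta$ on $X$ and a homomorphism $\rho$ on $C(Z)$ with $\theta(a\cdot x\cdot b)=\rho(a)\theta(x)\rho(b)$ and $\theta(x)^*\theta(y)=\rho(\langle x,y\rangle)$. We write $(\psi,\pi)$ for the universal representation. It generates the Toeplitz algebra $\TT(X)$, which has identity $\pi(1)$, and every $(\theta,\rho)$ factors through a homomorphism $\theta\times\rho$ on $\TT(X)$.

We use the following basic facts from \cite[\S\S1--2]{FR}. Put $\psi^{\otimes 0}=\pi$ on $X^{\otimes 0}=C(Z)$, and $\psi^{\otimes m}(x_1\otimes\cdots\otimes x_m)=\psi(x_1)\cdots\psi(x_m)$ on $X^{\otimes m}$. Then $\psi^{\otimes m}(y)^*\psi^{\otimes m}(x)=\pi(\langle y,x\rangle)$. We call $b=\psi^{\otimes l}(x)\psi^{\otimes m}(y)^*$ a \emph{monomial of degree} $l-m$. The monomials span a dense $*$-subalgebra of $\TT(X)$, and the gauge action $\gamma$ of $\T$ is determined by $\gamma_\zeta(b)=\zeta^{l-m}b$.

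\subsection{Measures}
As in \cite{AaHR}, measures are finite, positive, regular Borel measures, and $M(Z)_+$ is the set of them. We identify them with the positive functionals on $C(Z)$, write $\nu(a)=\int a\,d\nu$, and use the weak* topology. The probability measures form a simplex $P(Z)$, which is the closed convex hull of the point masses $\delta_z$ by the Krein--Milman theorem. We write $R\nu:=\nu\circ L$.

\subsection{KMS states}
Our dynamics is $\alpha_t=\gamma_{e^{it}}$. A state $\phi$ is \emph{KMS$_\beta$} if $\phi(bc)=\phi(c\alpha_{i\beta}(b))$ whenever $b$ and $c$ are analytic for $\alpha$. This can be tested on any dense invariant $*$-subalgebra of analytic elements \cite[\S5.3.1]{BR}. So a state $\phi$ of $\TT(X)$ is KMS$_\beta$ exactly when
\begin{equation}\label{KMS}
\phi(bc)=e^{-\beta k}\phi(cb)\quad\text{for all monomials $b$ of degree $k$ and all $c\in\TT(X)$.}
\end{equation}
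These conditions are linear and weak* closed, and $\TT(X)$ is unital. Hence the set $K_\beta$ of KMS$_\beta$ states is convex and weak* compact.

\section{KMS states and subinvariance}\label{sec:subinv}

Both parts of the next result are known \cite[Propositions~3.1 and~4.1]{AaHR}, \cite[Theorem~2.1]{LN}, and the proof of the first is the usual one.

\begin{prop}\label{necessary}
Let $\beta>0$ and $\phi\in K_\beta$, and let $\mu$ be the probability measure $\phi\circ\pi$.
\begin{enumerate}
\item[(a)] For $x\in X^{\otimes l}$ and $y\in X^{\otimes m}$,
\begin{equation}\label{formula}
\phi\big(\psi^{\otimes l}(x)\psi^{\otimes m}(y)^*\big)=\begin{cases}
0&\text{if $l\neq m$}\\
e^{-\beta m}\int\langle y,x\rangle\,d\mu&\text{if $l=m$.}
\end{cases}
\end{equation}
\item[(b)] The functional $\mu-e^{-\beta}R\mu$ is positive.
\end{enumerate}
\end{prop}

\begin{proof}
(a) Taking $c=1$ in \eqref{KMS} shows that $\phi$ vanishes on monomials of nonzero degree. When $l=m$, take $b=\psi^{\otimes m}(x)$ and $c=\psi^{\otimes m}(y)^*$.

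(b) We need $e^{-\beta}\mu(La)\leq\mu(a)$ for $a\geq 0$ in $C(Z)$. By a partition of unity, we may assume that $\supp a$ lies in an open set $U$ on which $h$ is injective. Choose a continuous $u:Z\to[0,1]$ which is $1$ on $\supp a$ and $0$ off $U$. Each fibre of $h$ meets $U$ at most once, so $\langle u,u\rangle=L(u^2)\leq1$, and $\psi(u)$ is a contraction. The function $x=\sqrt a$ satisfies $x=xu$, so
\[
\psi(x)\psi(x)^*=\pi(x)\psi(u)\psi(u)^*\pi(x)\leq\pi(x)^2=\pi(a).
\]
Now apply $\phi$. By (a), the left-hand side gives $e^{-\beta}\mu(\langle x,x\rangle)=e^{-\beta}\mu(La)$.
\end{proof}

For large $\beta$, we can recover $\mu$ from $\mu-e^{-\beta}R\mu$. Since $(L^na)(z)=\sum_{h^n(w)=z}a(w)$, we have $\|L^n\|=\max_z|h^{-n}(z)|\geq1$. Thus
\begin{equation}\label{betac}
\beta_c:=\limsup_{n\to\infty}\frac1n\ln\Big(\max_{z\in Z}|h^{-n}(z)|\Big)
\end{equation}
is nonnegative, and $e^{\beta_c}$ is the spectral radius of $L$. For $\beta>\beta_c$, the Neumann series
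\[
G:=\sum_{n=0}^\infty e^{-\beta n}L^n=(1-e^{-\beta}L)^{-1}
\]
therefore converges in operator norm. In particular,
\begin{equation}\label{fbeta}
f_\beta(z):=(G1)(z)=\sum_{n=0}^\infty e^{-\beta n}|h^{-n}(z)|
\end{equation}
defines a continuous function $f_\beta\geq 1$, and for $\mu,\varepsilon\in C(Z)^*$ we have
\begin{equation}\label{invert}
\varepsilon=\mu-e^{-\beta}R\mu\quad\Longleftrightarrow\quad\mu=\varepsilon\circ G=\sum_{n=0}^\infty e^{-\beta n}R^n\varepsilon,
\end{equation}
where the series converges in norm.

\section{The KMS simplex of the Toeplitz algebra}\label{sec:Toeplitz}

We can now state the theorem of Afsar, an Huef and Raeburn \cite[Theorem~5.1]{AaHR}.

\begin{thm}\label{main}
Let $h$ be a surjective local homeomorphism of a compact Hausdorff space $Z$, let $E=(Z,Z,\id,h)$, and let $\alpha_t=\gamma_{e^{it}}$ on $\TT(X(E))$. Fix $\beta>\beta_c$, where $\beta_c$ is given by \eqref{betac}, and with $f_\beta$ as in \eqref{fbeta} put
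\[
\Sigma_\beta:=\Big\{\varepsilon\in M(Z)_+:\int f_\beta\,d\varepsilon=1\Big\}.
\]
\begin{enumerate}
\item[(a)] For each $\varepsilon\in\Sigma_\beta$, the system $(\TT(X(E)),\alpha)$ has a KMS$_\beta$ state $\phi_\varepsilon$ which satisfies \eqref{formula} with $\mu=\sum_{n=0}^\infty e^{-\beta n}R^n\varepsilon$.
\item[(b)] The assignment $\varepsilon\mapsto\phi_\varepsilon$ is an affine weak* homeomorphism from $\Sigma_\beta$ onto the simplex $K_\beta$ of all KMS$_\beta$ states. Its inverse is $\phi\mapsto\mu-e^{-\beta}R\mu$, where $\mu=\phi\circ\pi$.
\end{enumerate}
\end{thm}

The only states we have to construct are the following Gibbs states.

\begin{lemma}\label{Gibbs}
For $\beta>\beta_c$ and $z\in Z$, there exists $\omega_z\in K_\beta$ such that $\omega_z(\pi(a))=(Ga)(z)/f_\beta(z)$ for all $a\in C(Z)$.
\end{lemma}

\begin{proof}
Let $H$ be the external direct sum of the finite-dimensional Hilbert spaces $H_n=\ell^2(h^{-n}(z))$ for $n\geq0$. Let $\rho(a)$ act on each $H_n$ as multiplication by $a$, and for $x\in X$ define $\theta(x):H_n\to H_{n+1}$ by $(\theta(x)\xi)(w)=x(w)\xi(h(w))$. For $\xi,\eta\in H_n$,
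\[
\big(\theta(y)\xi\,|\,\theta(x)\eta\big)=\sum_{h^n(v)=z}\ \sum_{h(w)=v}\overline{x(w)}y(w)\,\xi(v)\overline{\eta(v)}=\big(\rho(\langle x,y\rangle)\xi\,|\,\eta\big).
\]
So each $\theta(x)$ is a bounded operator on $H$, and $\theta(x)^*\theta(y)=\rho(\langle x,y\rangle)$. The identity $\theta(a\cdot x\cdot b)=\rho(a)\theta(x)\rho(b)$ is immediate from the definitions. Hence we have a unital representation $\sigma=\theta\times\rho$ of $\TT(X)$ on $H$.

Let $D$ be the positive operator which is $e^{-\beta n}$ times the identity on $H_n$. Then $\Tr(D)=f_\beta(z)<\infty$, so $\omega_z(b):=\Tr(D\sigma(b))/f_\beta(z)$ defines a state. It takes the stated values on $\pi(C(Z))$ because
\[
\Tr(D\rho(a))=\sum_{n=0}^\infty e^{-\beta n}\sum_{h^n(w)=z}a(w)=(Ga)(z).
\]
If $b$ is a monomial of degree $k$, then $\sigma(b)$ maps $H_n$ into $H_{n+k}$ (read as $0$ if $n+k<0$), and hence $D\sigma(b)=e^{-\beta k}\sigma(b)D$. Thus for $c\in\TT(X)$,
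\[
\Tr\big(D\sigma(bc)\big)=e^{-\beta k}\Tr\big(\sigma(b)D\sigma(c)\big)=e^{-\beta k}\Tr\big(D\sigma(cb)\big),
\]
which is \eqref{KMS} for $\omega_z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
For $\phi\in K_\beta$, put $\mu=\phi\circ\pi$ and
\[
J(\phi):=\mu-e^{-\beta}R\mu=\phi\circ\pi\circ(1-e^{-\beta}L).
\]
The map $J$ is affine and weak* continuous, and $\mu=J(\phi)\circ G$ by \eqref{invert}. Since $\beta>\beta_c\geq0$, Proposition~\ref{necessary} applies. Its first part shows that $\mu$ determines $\phi$, so $J$ is injective. Its second part shows that $J(\phi)$ is positive. Also $J(\phi)(f_\beta)=J(\phi)(G1)=\mu(1)=1$, and hence $J(K_\beta)\subset\Sigma_\beta$.

Multiplication by $1/f_\beta$ is an affine homeomorphism of $P(Z)$ onto $\Sigma_\beta$. So $\Sigma_\beta$ is a simplex, and is the closed convex hull of the measures $\delta_z/f_\beta(z)$. By Lemma~\ref{Gibbs} and \eqref{invert}, $\delta_z/f_\beta(z)=J(\omega_z)$. Since $J(K_\beta)$ is compact and convex, it is all of $\Sigma_\beta$.

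Thus $J:K_\beta\to\Sigma_\beta$ is a continuous affine bijection of compact Hausdorff spaces, and $\varepsilon\mapsto\phi_\varepsilon:=J^{-1}(\varepsilon)$ is an affine homeomorphism with the inverse described in (b). By \eqref{invert}, $\phi_\varepsilon\circ\pi=\sum_{n=0}^\infty e^{-\beta n}R^n\varepsilon$, and so Proposition~\ref{necessary}(a) gives (a).
\end{proof}

As in \cite[Corollary~5.3]{AaHR}, the theorem yields Thomsen's upper bound \cite[Theorem~6.8]{Th} for the Cuntz--Pimsner algebra $\OO(X)$, with the dynamics it inherits as a quotient of $\TT(X)$.

\begin{cor}
The algebra $\OO(X)$ has no KMS$_\beta$ state with $\beta>\beta_c$.
\end{cor}

\begin{proof}
Such a state would lift to some $\phi\in K_\beta$. Take $a$ and $x=\sqrt a$ as in the proof of Proposition~\ref{necessary}(b). Then $a\cdot y=x\cdot\langle x,y\rangle$ for all $y\in X$, so $\pi(a)-\psi(x)\psi(x)^*$ vanishes in $\OO(X)$ by the Cuntz--Pimsner relation. Hence $J(\phi)(a)=0$. These functions $a$ span $C(Z)$, which contradicts $J(\phi)(f_\beta)=1$.
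\end{proof}

\begin{remark}
The proof in \cite{AaHR} has four ingredients which we have not needed:
\begin{itemize}
\item the converse of Proposition~\ref{necessary}(a), proved by multiplying out pairs of monomials \cite[Proposition~3.1]{AaHR};
\item the faithfulness of the Fock representation, used with a frame for $X$ to obtain subinvariance \cite[Proposition~4.1]{AaHR};
\item a concrete model for the tensor powers $X^{\otimes n}$ \cite[Lemma~5.2]{AaHR};
\item a representation on $\bigoplus_nL^2(Z,R^n\varepsilon)$ for each $\varepsilon$, together with Borel partitions adapted to every $h^n$, used to define $\phi_\varepsilon$ and evaluate it on monomials.
\end{itemize}
Nor have we used traces induced through Hilbert modules and their induction in stages \cite[\S1]{LN}, or the frames and Fock-space projections of \cite{Kak}. No field of states is integrated over $Z$, so we need not check that $z\mapsto\omega_z$ is measurable. Its continuity, and the fact that the $\omega_z$ are exactly the extreme points of $K_\beta$, follow afterwards from $\omega_z=J^{-1}(\delta_z/f_\beta(z))$.

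The results of \cite{H, Kak, LN} apply to more general bimodules. Our proof of Proposition~\ref{necessary}(b) uses that the range map of $E$ is the identity, so that a function on the vertices can cut out a set of edges on which the source map is injective. This already fails for a graph with one vertex and two loops.
\end{remark}

\end{document}
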